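\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[Lemma]{Example}

\title{Polynomial division and modular coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a representation of a finite $p$-group in characteristic $p$, Elmer and Sezer described the Hilbert Ideal and the algebra of coinvariants in terms of terminal variables. Their proof uses higher derivations and Gr\"obner bases. We give a short proof of the full theorem that uses neither. View a homogeneous invariant as a polynomial in a terminal variable and reduce its coefficients modulo the Hilbert Ideal: the result is a scalar multiple of a power of one linear polynomial. The theorem follows from this by division with remainder. We also find that its freeness assertion does not require the terminal variables to come from different summands.
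\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group acting linearly on a finite-dimensional vector space $V$ over a field $\kk$ of characteristic $p$. The group acts on $\kk[V]=S(V^*)$ by graded algebra automorphisms, with $\sigma(\ell)=\ell\circ\sigma^{-1}$ for $\ell\in V^*$. The homogeneous invariants of positive degree generate the \emph{Hilbert Ideal} $\HH$ of $\kk[V]$, and the algebra of \emph{coinvariants} is
\[\kk[V]_G=\kk[V]/\HH.\]
This finite-dimensional algebra reflects the structure of the invariant ring $\kk[V]^G$. For instance, for a faithful action its dimension equals $|G|$ exactly when $\kk[V]^G$ is a polynomial ring. This is Smith's modular version \cite{Smith} of a theorem of Steinberg \cite{Steinberg}.

We use the terminology of \cite{ES}. Fix a basis $x_0,\ldots,x_n$ of $V^*$, and write $X_i$ for the class of $x_i$ in $\kk[V]_G$. The variable $x_i$ is \emph{terminal} if the span of the $x_j$ with $j\neq i$ is $G$-stable. In that case its \emph{degree} $\deg(x_i)$ is the least $d>0$ for which some invariant is monic of degree $d$ as a polynomial in $x_i$, and $N(x_i)$ denotes any such invariant of least degree. The norm $N^G(x_i)=\prod_{\ell\in G\cdot x_i}\ell$ is monic in $x_i$, so $\deg(x_i)$ exists and is at most $\deg(N^G(x_i))=|G\cdot x_i|$.

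Sezer and Shank \cite{SezerShank} computed the coinvariants of several families of representations of the group of order $p$, and Sezer \cite{Sezer} then found a decomposition valid for every representation of that group. Elmer and Sezer extended his result to all $p$-groups as follows \cite[Theorem~2]{ES}.

\begin{Theorem}\label{central}
Let $V=V_0\oplus\cdots\oplus V_k$ be a direct sum of $\kk G$-modules. Let $x_0,\ldots,x_n$ be a union of bases of the $V_i^*$, numbered so that $x_i$ is a terminal variable belonging to $V_i^*$ for $0\le i\le k$. Put $d_i=\deg(x_i)$ and $A=\kk[x_{k+1},\ldots,x_n]$.
\begin{enumerate}
\item For a suitable choice of $N(x_0),\ldots,N(x_k)$, these invariants together with $\HH\cap A$ generate $\HH$.
\item The product $d_0\cdots d_k$ divides $\dim_\kk\kk[V]_G$.
\end{enumerate}
If moreover $d_i=\deg(N^G(x_i))$ for $0\le i\le k$, then the subalgebra $\TT=\kk[X_0,\ldots,X_k]$ of $\kk[V]_G$ has the following properties.
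\begin{enumerate}
\item[(3)] $\kk[V]_G$ is a free $\TT$-module.
\item[(4)] $\TT\cong\kk[t_0,\ldots,t_k]/(t_0^{d_0},\ldots,t_k^{d_k})$, for indeterminates $t_0,\ldots,t_k$.
\end{enumerate}
\end{Theorem}

The $V_i$ need not be indecomposable, so any trivial summands of $V$ can be included in $V_0$.

The proof in \cite{ES} attaches an iterative higher derivation to each terminal variable and obtains (1) by an induction on degree. It then finds the lead term ideal of $\HH$ by Buchberger's algorithm. For (3) and (4) it also needs to show that $d_i$ is a power of $p$, and to prove a theorem on the constant term of $N(x_i)$. Kummini and Mondal \cite[Section~3]{KM} later used the same derivations, again with an induction on degree, to show that the Hilbert Ideal relative to a subspace $W\subseteq V^G$ has generators in $\kk[V/W]$. Together with results of Nakajima \cite{Nakajima} and Broer \cite{Broer}, this gives a generating set for $\HH$ of the same shape as in (1).

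Our aim is a proof of Theorem \ref{central} that needs none of these steps. If $x_0$ is terminal and $f$ is a homogeneous invariant of degree $m$, we observe that
\[f(t,X_1,\ldots,X_n)=f(1,0,\ldots,0)\,(t-X_0)^m\qquad\text{in }\kk[V]_G[t].\]
So this substitution turns every element of $\HH$ into a multiple of $(t-X_0)^{d_0}$. Comparing degrees then gives an explicit basis of $\kk[V]_G$ over the image of $A$, and all four assertions can be read off.

Some ingredients are shared with the earlier work. The fact that translation by a fixed vector commutes with $G$ underlies \cite{ES} and \cite{KM}, and it already appears in Broer's account \cite{Broer} of Nakajima's result. Division by the $N(x_i)$, and the choice of $N(x_i)$ within one summand, are as in \cite{ES}. Our translation by $t-X_0$ is modelled on the translation by $-x_0$ in \cite[Lemma~4]{ES}. The saving comes from reducing modulo $\HH$ first and keeping $t$ as an indeterminate.

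Section two contains the whole proof, and quotes no result from the literature. In section three we show that some other results of \cite{ES}, including two that were steps in the original proof, follow from the same argument.

\section{Main Results}

Let $e_0,\ldots,e_n$ be the basis of $V$ dual to $x_0,\ldots,x_n$. We begin with a single terminal variable, which we take to be $x_0$. The line $\kk e_0$ is the annihilator of the span of $x_1,\ldots,x_n$, so it is $G$-stable. As $\kk^\times$ has no element of order $p$, the vector $e_0$ is fixed by $G$. Note also that if $f\in\kk[V]$ is homogeneous of degree $m$, then $f(e_0)$ is the coefficient of $x_0^m$ in $f$.

\begin{Lemma}\label{identity}
If $f\in\kk[V]^G$ is homogeneous of degree $m$, then in $\kk[V]_G[t]$ we have
\[f(t,X_1,\ldots,X_n)=f(e_0)\,(t-X_0)^m.\]
\end{Lemma}

\begin{proof}
Let $s$ be an indeterminate fixed by $G$. The substitution $x_0\mapsto x_0+s$ sends each $\ell\in V^*$ to $\ell+\ell(e_0)s$. It commutes with $G$, because $e_0$ is fixed. Hence the coefficient of $s^j$ in $f(x_0+s,x_1,\ldots,x_n)$ is an invariant, homogeneous of degree $m-j$. This coefficient lies in $\HH$ for $j<m$, and equals $f(e_0)$ for $j=m$. Therefore
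\[f(X_0+s,X_1,\ldots,X_n)=f(e_0)\,s^m\]
in $\kk[V]_G[s]$. Now put $s=t-X_0$.
\end{proof}

\begin{Lemma}\label{coefficients}
Let $d=\deg(x_0)$, and let $h=\sum_{j<d}h_jx_0^j$ with $h_j\in\kk[x_1,\ldots,x_n]$. If $h\in\HH$, then $h_j\in\HH$ for all $j$.
\end{Lemma}

\begin{proof}
Let $f$ be a homogeneous invariant of degree $m>0$. Either $f(e_0)=0$, or $f/f(e_0)$ is monic of degree $m$ in $x_0$ and so $m\ge d$. In both cases $(t-X_0)^d$ divides $f(t,X_1,\ldots,X_n)$, by Lemma \ref{identity}. Since such $f$ generate $\HH$, it also divides $h(t,X_1,\ldots,X_n)$. Over any commutative ring, a non-zero multiple of a monic polynomial of degree $d$ has degree at least $d$. So $h(t,X_1,\ldots,X_n)=0$. The coefficients of this polynomial in $t$ are the classes of the $h_j$.
\end{proof}

Now let $x_0,\ldots,x_k$ be any terminal variables, not necessarily from different summands, with degrees $d_0,\ldots,d_k$. Let $B$ be the image of $A=\kk[x_{k+1},\ldots,x_n]$ in $\kk[V]_G$. We write $E$ for the set of integer tuples $\alpha=(\alpha_0,\ldots,\alpha_k)$ with $0\le\alpha_i<d_i$ for all $i$. We put $x^\alpha=x_0^{\alpha_0}\cdots x_k^{\alpha_k}$, and define $X^\alpha$ and $t^\alpha$ likewise.

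\begin{Theorem}\label{basis}
Suppose that for each $0\le i\le k$ there is a polynomial $P_i\in\HH\cap A[x_i]$ which is monic of degree $d_i$ in $x_i$. Then $\HH$ is generated by $P_0,\ldots,P_k$ and $\HH\cap A$, and $\kk[V]_G$ is a free $B$-module with basis $(X^\alpha)_{\alpha\in E}$.
\end{Theorem}

\begin{proof}
Division by $P_i$ in $A[x_i]$ replaces any power of $x_i$ with an $A$-linear combination of $1,x_i,\ldots,x_i^{d_i-1}$. So every $h\in\kk[V]$ is congruent modulo $(P_0,\ldots,P_k)$ to a polynomial of the form
\[r=\sum_{\alpha\in E}a_\alpha x^\alpha,\qquad a_\alpha\in A.\]
In particular the $X^\alpha$ span $\kk[V]_G$ over $B$.

Suppose that a polynomial $r$ of this form lies in $\HH$. Apply Lemma \ref{coefficients} to $r$ with the variable $x_0$, then to each resulting coefficient with the variable $x_1$, and so on up to $x_k$. We find that every $a_\alpha$ lies in $\HH\cap A$. This says that the $X^\alpha$ are linearly independent over $B$. Applied to the remainder $r$ of an element $h\in\HH$, it also shows that $h$ lies in the ideal generated by the $P_i$ and $\HH\cap A$.
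\end{proof}

\begin{Corollary}\label{tensor}
If $x_i^{d_i}\in\HH$ for $0\le i\le k$, then $t_i\mapsto X_i$ defines an isomorphism of $B$-algebras
\[B\otimes_\kk\kk[t_0,\ldots,t_k]/(t_0^{d_0},\ldots,t_k^{d_k})\longrightarrow\kk[V]_G.\]
\end{Corollary}

\begin{proof}
The map is well defined because $X_i^{d_i}=0$. By Theorem \ref{basis} with $P_i=x_i^{d_i}$, it takes the $B$-basis $(t^\alpha)_{\alpha\in E}$ to a $B$-basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Start with an invariant which is monic of degree $d_i$ in $x_i$. Take its homogeneous component of degree $d_i$, and set the variables outside $V_i^*$ equal to zero. Both operations commute with $G$ and preserve the term $x_i^{d_i}$. The result is therefore a choice of $N(x_i)$ lying in $\HH\cap A[x_i]$. Theorem \ref{basis} with $P_i=N(x_i)$ gives (1). It also gives $\dim_\kk\kk[V]_G=d_0\cdots d_k\dim_\kk B$, and hence (2).

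Now suppose that $d_i=|G\cdot x_i|$ for $0\le i\le k$. The polynomial $\prod_{\ell\in G\cdot x_i}(t-\ell)$ is monic of degree $d_i$ in $t$, and its other coefficients are homogeneous invariants of positive degree. It vanishes at $t=x_i$, so $x_i^{d_i}\in\HH$, and Corollary \ref{tensor} applies. The isomorphism there maps the second tensor factor onto $\TT$, which proves (4). It also shows that any $\kk$-basis of $B$ is a $\TT$-basis of $\kk[V]_G$, which proves (3).
\end{proof}

The last paragraph makes no use of the decomposition of $V$. So (3) and (4) hold for any set of terminal variables with $d_i=\deg(N^G(x_i))$, even if several of them belong to the same indecomposable summand.

\section{Powers of terminal variables and $\HH$}

Nothing in this section is needed for Theorem \ref{central}. We first recover Lemma~5 and Theorem~9 of \cite{ES}. The statement about powers of $p$ goes back to Elmer and Kohls \cite{EK}.

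\begin{Proposition}
Let $x_0$ be a terminal variable of degree $d$. Choose $N(x_0)$ homogeneous, and write it as $x_0^d+\sum_{j<d}f_jx_0^j$ with $f_j\in\kk[x_1,\ldots,x_n]$. Then $d$ is a power of $p$, and $\HH$ contains $f_1,\ldots,f_{d-1}$ and $x_0^d+f_0$.
\end{Proposition}

\begin{proof}
Let $0<j<d$. Comparing the coefficients of $t^j$ in Lemma \ref{identity} gives
\[f_j-\binom{d}{j}(-x_0)^{d-j}\in\HH.\]
By Lemma \ref{coefficients}, both $f_j$ and the scalar $\binom dj$ lie in $\HH$. Since $N(x_0)\in\HH$, the first fact gives $x_0^d+f_0\in\HH$. The second gives $(1+t)^d=1+t^d$ in $\kk[t]$. Write $d=qm$ with $q$ a power of $p$ and $p\nmid m$. The coefficient of $t^q$ in $(1+t)^d=(1+t^q)^m$ is $m\neq0$, so $d=q$.
\end{proof}

Because Theorem \ref{basis} allows several terminal variables from one summand, it also yields the complete intersection property for direct sums obtained in \cite[Theorem~12]{ES}.

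\begin{Proposition}
Let $V$ be a direct sum of $\kk G$-modules $V_j$, and let the basis of $V^*$ be a union of bases of the $V_j^*$. Suppose that every variable is fixed or terminal, and that the Hilbert Ideal of each $V_j$ is generated by monomials. Then $\HH$ is generated by the fixed variables and the powers $x^{\deg(x)}$ of the remaining variables $x$. In particular, it is a complete intersection.
\end{Proposition}

\begin{proof}
Let $x_0,\ldots,x_k$ be the variables which are not fixed. As in the proof of Theorem \ref{central}, we can choose $N(x_i)$ in the Hilbert Ideal of the summand to which $x_i$ belongs. That ideal is generated by monomials, so it contains the term $x_i^{d_i}$ of $N(x_i)$. Hence Theorem \ref{basis} applies with $P_i=x_i^{d_i}$. Finally, $\HH\cap A\subseteq(x_{k+1},\ldots,x_n)\subseteq\HH$, since these variables are fixed.
\end{proof}

The following example shows that the hypotheses of Theorem \ref{basis} and Corollary \ref{tensor} cannot simply be omitted.

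\begin{eg}
Let $G=\langle\sigma\rangle$ have order $p$ and act on the basis $x_0,x_1,x_2$ by
\[\sigma(x_0)=x_0+x_2,\qquad\sigma(x_1)=x_1+x_2,\qquad\sigma(x_2)=x_2.\]
The linear invariants are spanned by $x_0-x_1$ and $x_2$. So $x_0$ and $x_1$ are terminal variables of degree one, and $X_0=X_1\neq0$. For $k=1$ we have $B=\kk$ and $E=\{(0,0)\}$, and the single monomial $1$ does not span $\kk[V]_G$ over $B$.
\end{eg}

\begin{thebibliography}{9}

\bibitem{Broer}
A.~Broer, \emph{Invariant theory of abelian transvection groups}, Canad. Math. Bull. 53 (2010); arXiv:0709.0712.

\bibitem{EK}
J.~Elmer and M.~Kohls, \emph{On separating fixed points from zero by invariants}, arXiv:1505.02932.

\bibitem{ES}
J.~Elmer and M.~Sezer, \emph{Locally finite derivations and modular coinvariants}, arXiv:1605.06363. Statements are numbered as in the version of May 2016.

\bibitem{KM}
M.~Kummini and M.~Mondal, \emph{On polynomial invariant rings in modular invariant theory}, arXiv:2210.05945.

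\bibitem{Nakajima}
H.~Nakajima, \emph{Regular rings of invariants of unipotent groups}, J. Algebra 85 (1983), 253--286.

\bibitem{Sezer}
M.~Sezer, \emph{Decomposing modular coinvariants}, J. Algebra 423 (2015), 87--92.

\bibitem{SezerShank}
M.~Sezer and R.~J. Shank, \emph{On the coinvariants of modular representations of cyclic groups of prime order}, J. Pure Appl. Algebra 205 (2006), 210--225; arXiv:math/0409107.

\bibitem{Smith}
L.~Smith, \emph{A modular analog of a theorem of R.~Steinberg on coinvariants of complex pseudoreflection groups}, Glasg. Math. J. 45 (2003), 69--71.

\bibitem{Steinberg}
R.~Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. 112 (1964), 392--400.

\end{thebibliography}

\end{document}
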